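\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[a4paper,nomarginpar]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Entropy of Induced Transformations at Small Scales]
      {The Entropy of Induced Transformations\\ at Small Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37B40; Secondary 37C40, 37D25, 49Q22, 60B10.}
\keywords{Probability measures, Wasserstein metric, topological entropy,
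absolutely continuous invariant measures, variational principle.}

\begin{abstract}
Let $T$ be a $C^{1+\alpha}$ diffeomorphism of a closed Riemannian manifold of
dimension $d$, and let $\wt{T}$ be the induced map on probability measures,
endowed with the Wasserstein metric. We prove that the entropy of $\wt{T}$ at
scale $\eps$ has exact order $\eps^{-d}$ if $T$ has an absolutely continuous
invariant measure of positive entropy, and is $o(\eps^{-d})$ otherwise.
This follows from a variational principle: the entropy per particle of $k$
indistinguishable particles, observed at a small multiple of the scale
$k^{-1/d}$, tends to the supremum of the entropies of the absolutely
continuous invariant measures.
\end{abstract}

\maketitle

\section{Introduction}

Topological entropy counts orbits with no regard to a reference measure, so
it does not tell whether the chaos it detects occupies positive volume. In
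this note we show that volume enters by itself when one counts orbits of
probability measures instead of orbits of points. This allows us to find the
rate at which the entropy of an induced transformation diverges as the scale
of observation goes to zero.

Throughout, a {\em topological dynamical system} (TDS) is a continuous
surjection $T$ of a compact metric space $(X,\rho)$. It acts on the space
$\cM(X)$ of Borel probability measures by $\wt{T}\mu := \mu \circ T^{-1}$.
We give $\cM(X)$ the {\em Wasserstein metric}
$$
W(\mu,\nu) := \sup\Big\{\int f\,d\mu - \int f\,d\nu :
   f \text{ is $1$-Lipschitz}\Big\},
$$
which induces the weak$^*$ topology. The closed subsets
$$
\cM_k(X) := \Big\{\frac1k \sum_{i=1}^k \delta_{x_i} : x_1,\ldots,x_k \in X\Big\}
\qquad (k \in \N)
$$
are invariant, and describe $k$ indistinguishable particles. For a closed
invariant set $Z \subset \cM(X)$, let $h(Z,\eps)$ be the exponential growth
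rate of the number of $\wt{T}$-orbits in $Z$ that can be told apart at scale
$\eps$. As $\eps \to 0$, it increases to the topological entropy of $\wt{T}$
on $Z$.

Bauer and Sigmund \cite{BaS} observed that $\cM_k(X)$ has entropy
$k\,h_{top}(T)$. Hence $h(\cM(X),\eps) \to \infty$ whenever $h_{top}(T) > 0$.
Glasner and Weiss \cite{GW} proved that $h(\cM(X),\eps)$ vanishes identically
when $h_{top}(T) = 0$; see Li and Liu \cite{LL} for a local form of their
theorem. What remains is the problem of finding the rate of divergence, and
the feature of $T$ that governs it.

Kloeckner \cite{K} showed that for expanding circle maps the rate is at least
a multiple of $\log(1/\eps)$. Burguet and Shi \cite{BuS} proved that positive
entropy always forces $\wt{T}$ to have infinite mean dimension. They also gave
estimates for the rate, with a lower bound of power type for Lipschitz maps.
Carvalho and Rodrigues \cite{CR} studied the exponent of the rate, under the
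name of dynamical metric order, and related it to the topological entropy of
$T$ and the dimension of $X$. Other scales of growth are considered in
\cite{XCZ}. To our knowledge, the exact order of $h(\cM(X),\eps)$ was not
known even for hyperbolic toral automorphisms.

Our goal is to show that, for smooth systems, the leading order is governed
by a quantity that does not appear in these works. Let $T$ be a
$C^{1+\alpha}$ diffeomorphism of a closed $d$-dimensional Riemannian manifold.
Let $h_{\ac}(T)$ be the supremum of the entropies of its absolutely continuous
invariant probability measures, with $h_{\ac}(T) := 0$ if there are none.
We prove that
$$
h(\cM(X),\eps) \asymp \eps^{-d} \ \text{ if } h_{\ac}(T) > 0,
\qquad
h(\cM(X),\eps) = o(\eps^{-d}) \ \text{ if } h_{\ac}(T) = 0
$$
(Theorem~\ref{dichotomy}). In particular, a volume-preserving $C^{1+\alpha}$
diffeomorphism has positive metric entropy if and only if
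$h(\cM(X),\eps) \asymp \eps^{-d}$. This can be regarded as an analogue of the
Glasner--Weiss theorem for entropy with respect to volume. It rests on the
formula
$$
\lim_{\theta \to 0}\ \lim_{k \to \infty}\
   \frac1k\, h\big(\cM_k(X),\theta k^{-1/d}\big) = h_{\ac}(T),
$$
in which the inner limit may be taken as an upper or a lower limit
(Theorem~\ref{variational}). With the two limits in the opposite order, the
result is $h_{top}(T)$.

The lower bounds need no smoothness. They hold for Lipschitz maps of doubling
spaces, and they give, for example, the exact order $1/\eps$ for
$C^{1+\alpha}$ expanding circle maps. In this generality we show that the
exponent of the rate lies between the dimension of any measure of positive
entropy and the box dimension of the set that carries these measures
(Theorem~\ref{exponent}). We do not determine the exact rate in the case
$h_{\ac}(T) = 0$. It can be within a logarithmic factor of $\eps^{-d}$
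(Example~\ref{anosov}).

For the lower bound, we recover the orbits of independent particles from an
approximation of their empirical measure. The principle that sparse particles
can be told apart is familiar from the entropy theory of Poisson suspensions
\cite{JMRR}. For the upper bound, we follow a particle by Ruelle's counting
argument \cite{R} while it is away from a set of small volume, and forget its
identity while it is inside. The passage from $\cM_k(X)$ to $\cM(X)$ uses
Maurey's empirical method \cite{Pi}. Sampling is also used for induced systems
in \cite{XCZ}, and it plays here the role that the geometry of linear images
of $\ell_1$-balls plays in \cite{GW}.

\section{Preliminaries}

Logarithms are natural, and $B(x,r)$ denotes a closed ball. For a signed
measure $\sigma$ on $X$ with $\sigma(X) = 0$, let $|\sigma|$ be its total
variation and put
$\|\sigma\| := \sup\{\int f\,d\sigma : f \text{ is $1$-Lipschitz}\}$. Thus
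$W(\mu,\nu) = \|\mu-\nu\|$. This norm induces the weak$^*$ topology on sets of
bounded total variation. We use three further standard facts (see \cite{V}).
\begin{itemize}
\item If $\lambda$ is a positive measure of mass at most $1$ and a Borel map
$p$ moves $\lambda$-almost every point by at most $s$, then
$\|\lambda - p_*\lambda\| \leq s$.
\item If $T$ is $L$-Lipschitz, then so is $\wt{T}$.
\item The distance between $\frac1k\sum \delta_{x_i}$ and
$\frac1k\sum \delta_{y_i}$ is the minimum of
$\frac1k \sum \rho(x_i,y_{\pi(i)})$ over all permutations $\pi$.
\end{itemize}

Put $W_n(\mu,\nu) := \max_{0 \leq j < n} W(\wt{T}^j\mu,\wt{T}^j\nu)$. Given a
closed set $Z \subset \cM(X)$ with $\wt{T}(Z) \subset Z$, let $N(Z,n,\eps)$ be
the least number of sets of $W_n$-diameter at most $\eps$ that cover $Z$.
This number is submultiplicative in $n$, and we define
$$
h(Z,\eps) := \lim_{n \to \infty} \frac1n \log N(Z,n,\eps).
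$$
We also write $H_X(\eps) := \log N(\cM(X),1,\eps)$. This quantity does not
depend on $T$, and $h(\cM(X),\eps) \leq H_X(\eps)$.

A set is {\em $s$-separated} if its points are at mutual distances greater
than $s$. An {\em $s$-net} is a maximal $s$-separated set, so that every point
of $X$ is within distance $s$ of it. Let $S_X(s)$ be the largest cardinality
of an $s$-separated subset of $X$. The space $X$ is {\em doubling} if, for
every $A \geq 1$, the number of points of an $s$-separated set in a ball of
radius $As$ is bounded in terms of $A$ alone.

By a {\em manifold} we mean a closed connected Riemannian manifold of
dimension $d \geq 1$, with normalized volume $m$. A manifold is doubling.
There is $C_1 \geq 1$ such that $m(B(x,s/2)) \geq s^d/C_1$ for all $x$ and all
$0 < s \leq \diam X$. For such $s$, every $s$-separated set $\Gamma$ satisfies
\begin{equation}\label{volume}
|\Gamma| \leq C_1\, s^{-d}\; m\Big(\bigcup_{z \in \Gamma} B(z,s/2)\Big).
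\end{equation}

For $0 \leq u \leq 1$ and $q \in \N$, put
$$
\psi(u,q) := -u\log u - (1-u)\log(1-u) + u \log q.
$$
A random variable with values in $\{0,1,\ldots,q\}$ that is nonzero with
probability $u$ has Shannon entropy at most $\psi(u,q)$. The function
$\psi(\cdot,q)$ is concave, increases on $[0,1/2]$, and tends to $0$ at $0$.

If a linear map $A$ has singular values $\sigma_1,\ldots,\sigma_d$, let
$J(A) := \prod_i \max\{1,\sigma_i\}$. This is the norm of $A$ on the full
exterior algebra. For a $C^1$ map $T$ of a manifold and an invariant
probability measure $\mu$, the limit
$$
\chi(\mu) := \lim_{\ell \to \infty} \frac1\ell \int \log J(D_xT^\ell)\,d\mu(x)
$$
exists, and equals the integral of the sum of the positive Lyapunov exponents,
counted with multiplicity. Let $h_{\ac}(T)$ and $\chi_{\ac}(T)$ be the suprema
of $h_\mu(T)$ and of $\chi(\mu)$ over the invariant probability measures
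$\mu \ll m$. Both are taken to be $0$ if there is no such measure.

We need the following two theorems. The first is due to Glasner and Weiss
\cite{GW}. The second is Pesin's formula \cite{Pe}, in the form proved by
Ma\~n\'e \cite{M}.

\medskip
\noindent {\bf Theorem A.} {\it If a TDS $(X,T)$ has zero topological entropy,
then so does $(\cM(X),\wt{T})$.}

\medskip
\noindent {\bf Theorem B.} {\it If $T$ is a $C^{1+\alpha}$ diffeomorphism of a
manifold, with $\alpha > 0$, and $\mu \ll m$ is an invariant probability
measure, then $h_\mu(T) = \chi(\mu)$. In particular,
$h_{\ac}(T) = \chi_{\ac}(T)$.}

\section{Proofs of the Main Results}

We begin with a bound that involves no dynamics. Estimates of this kind are
well known (see \cite{BB} and its references). We give a proof because we need
the bound without a logarithmic factor.

\begin{lemma}\label{static}
Suppose that $t > 0$ and $S_X(s) \leq C s^{-t}$ for $0 < s \leq \diam X$.
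Then there is $C'$ such that $H_X(r) \leq C' r^{-t}$ for every $r > 0$.
\end{lemma}

\begin{proof}
We have $H_X(r) = 0$ for $r \geq \diam X$. Let $r < \diam X$, let $\Gamma$ be
an $r/4$-net with $M$ points, and let $p : X \to \Gamma$ be a Borel map that
moves points by at most $r/4$. Given $\mu \in \cM(X)$, round the masses of
$p_*\mu$ down to integer multiples of $1/(4M)$. This gives
$$
p_*\mu = \omega + \tau\mu', \qquad
\tau = 1 - \omega(X) \leq 1/4, \qquad \mu' \in \cM(X).
$$
There are at most $\binom{5M}{M} \leq 2^{5M}$ possibilities for $\omega$.
If two measures have the same $\omega$, and their remainders $\mu'$ are within
distance $2r$, then they are within distance $r/2 + 2r\tau \leq r$. Hence
$$
H_X(r) \leq 5 (\log 2)\, C\, (r/4)^{-t} + H_X(2r).
$$
Iterating and summing a geometric series proves the lemma.
\end{proof}

The next lemma says that particles which are rarely close to one another lose
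almost no entropy when their labels are removed.

\begin{lemma}\label{tracking}
Let $(X,T)$ be a TDS with $X$ doubling and $T$ $L$-Lipschitz, $L \geq 1$.
Let $\mu$ be an invariant probability measure and let $a < h_\mu(T)$.
There are $\eta > 0$ and $r_0 > 0$ such that
$$
h\Big(\cM_k(X),\frac{\eta r}{4L+2}\Big) \geq ka
$$
whenever $0 < r < r_0$ and $k \in \N$ satisfy
\begin{equation}\label{sparse}
\int \min\{1,\, k\,\mu(B(x,r))\}\,d\mu(x) \leq \eta.
\end{equation}
\end{lemma}

\begin{proof}
Choose a Borel partition $\cQ = \{Q_1,\ldots,Q_q\}$ and $\delta > 0$ with
$h_\mu(T,\cQ) \geq a + 2\delta$. Choose $\gamma \in (0,1/2)$ with
$\psi(\gamma,q) \leq \delta$, and compact sets $K_b \subset Q_b$ whose union
has measure at least $1-\gamma$. Let $r_0 > 0$ be smaller than the distance
between any two of them. Let $C_0$ bound the number of points of an
$s$-separated set in a ball of radius $(L+1)s$. Choose $\eta \in (0,1/6)$ with
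$\psi(3\eta,C_0) \leq \delta$.

Let $r$ and $k$ be as in the statement. Put $s := r/(4L+2)$ and fix an $s$-net
$\Gamma$. Given $n$, cover $\cM_k(X)$ by $N := N(\cM_k(X),n,\eta s)$ closed
subsets of $W_n$-diameter at most $\eta s$, and choose a measure in each.
Let $x^1,\ldots,x^k$ be independent random points with law $\mu$, and put
$\nu := \frac1k\sum_i \delta_{x^i}$. Let $\xi$ be the measure chosen in the
first set that contains $\nu$. Then $\xi$ is a random element of $\cM_k(X)$
with at most $N$ values, and
\begin{equation}\label{close}
W(\wt{T}^j\nu,\wt{T}^j\xi) \leq \eta s \qquad (0 \leq j < n).
\end{equation}

For each $i$ we define random points $z^i_0,\ldots,z^i_{n-1}$ with
$\rho(z^i_j,T^jx^i) \leq s$. All choices below are made by fixed enumerations
of the finite sets involved. Take $z^i_0 \in \Gamma$. Given $z^i_{j-1}$, let
$\hat z^i_j$ be an atom of $\wt{T}^j\xi$ nearest to $Tz^i_{j-1}$. If
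$\rho(\hat z^i_j,T^jx^i) \leq s$, put $z^i_j := \hat z^i_j$ and $v^i_j := 0$.
Otherwise we say that $i$ {\em fails} at time $j$, and we take
$z^i_j \in \Gamma$ within distance $s$ of $T^jx^i$. In this case $z^i_j$ lies
in $\Gamma \cap B(Tz^i_{j-1},(L+1)s)$, and we let
$v^i_j \in \{1,\ldots,C_0\}$ be its position in that set. Thus all the points
$z^i_j$ are determined by $\xi$, the $z^i_0$ and the $v^i_j$.

We claim that the expected number of failures at any time $1 \leq j < n$ is at
most $3\eta k$. Write $u^i := T^jx^i$. By \eqref{close}, we have
$\wt{T}^j\xi = \frac1k\sum_i \delta_{y^i}$ with
$\sum_i \rho(u^i,y^i) \leq \eta s k$. So the set
$I := \{i : \rho(u^i,y^i) > s\}$ has at most $\eta k$ elements. Call $i$
{\em isolated} if $\rho(u^i,u^{i'}) > r$ for all $i' \neq i$. The $u^i$ are
independent with law $\mu$, so by \eqref{sparse} the expected number of
non-isolated indices is at most $\eta k$.

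Suppose that $i \notin I$ is isolated and fails, and write
$\hat z^i_j = y^{i'}$. Then $i' \neq i$, since $i$ fails and $i \notin I$.
Moreover,
$$
\rho(y^{i'},Tz^i_{j-1}) \leq \rho(y^i,Tz^i_{j-1}) \leq (L+1)s,
\quad\text{ so }\quad \rho(y^{i'},u^i) \leq (2L+1)s = r/2.
$$
As $i$ is isolated, $\rho(u^{i'},y^{i'}) > r/2 \geq s$, and therefore
$i' \in I$. Two distinct isolated indices cannot both be within distance $r/2$
of the same $y^{i'}$. Hence at most $|I|$ isolated indices outside $I$ fail,
and the claim follows.

Since $2s < r_0$, a point is within distance $s$ of at most one of the sets
$K_b$. Put $w^i_j := 0$ if $T^jx^i \in \bigcup_b K_b$. In that case $z^i_j$
determines the atom of $\cQ$ that contains $T^jx^i$. Otherwise, let
$w^i_j \in \{1,\ldots,q\}$ be the index of that atom. Then $w^i_j \neq 0$ with
probability at most $\gamma$.

The $\cQ$-names of length $n$ of $x^1,\ldots,x^k$ are independent, and they
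are determined by $\xi$, the $z^i_0$, the $v^i_j$ and the $w^i_j$. By
subadditivity of Shannon entropy and concavity of $\psi$,
$$
kn(a+2\delta) \leq k\,H_\mu\Big(\bigvee_{j=0}^{n-1} T^{-j}\cQ\Big)
\leq \log N + k\log|\Gamma| + kn\,\psi(3\eta,C_0) + kn\,\psi(\gamma,q).
$$
Dividing by $n$ and letting $n \to \infty$, we obtain
$h(\cM_k(X),\eta s) \geq ka$.
\end{proof}

\begin{lemma}\label{lower}
Let $(X,T)$ be a TDS with $X$ doubling and $T$ Lipschitz. Let $t > 0$, and let
$\mu$ be an invariant probability measure such that
$$
\Theta(x) := \limsup_{r \to 0}\, r^{-t}\mu(B(x,r)) < \infty
\quad \text{for $\mu$-almost every } x.
$$
Then
\begin{equation}\label{lowerk}
\lim_{\theta \to 0}\ \liminf_{k \to \infty}\
  \frac1k\, h\big(\cM_k(X),\theta k^{-1/t}\big) \geq h_\mu(T).
\end{equation}
If moreover $h_\mu(T) > 0$, then
$\liminf_{\eps \to 0} \eps^t\, h(\cM(X),\eps) > 0$.
\end{lemma}

\begin{proof}
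The limit in $\theta$ exists by monotonicity. Let $a < h_\mu(T)$ and take
$\eta$ from Lemma~\ref{tracking}. Put $A := (4L+2)\theta/\eta$ and
$r_k := Ak^{-1/t}$. By Fatou's lemma,
$$
\limsup_{k \to \infty} \int \min\{1,k\,\mu(B(x,r_k))\}\,d\mu(x)
   \leq \int \min\{1,A^t\,\Theta\}\,d\mu.
$$
The right-hand side is less than $\eta$ when $\theta$ is small. For such
$\theta$, Lemma~\ref{tracking} gives $h(\cM_k(X),\theta k^{-1/t}) \geq ka$ for
all large $k$, which proves \eqref{lowerk}.

If $h_\mu(T) > 0$, take $a > 0$ and $k := \lfloor (\theta/\eps)^t \rfloor$.
Then $\eps \leq \theta k^{-1/t}$, so $h(\cM(X),\eps) \geq ka$ for all small
$\eps$.
\end{proof}

We turn to upper bounds. The following count is the one used in the proof of
Ruelle's inequality \cite{R}.

\begin{lemma}\label{ruelle}
There is $C_2 \geq 1$, depending only on $d$, with the following property.
If $F$ is a $C^1$ map of a $d$-dimensional manifold $X$ and $s > 0$ is small
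enough in terms of $F$, then, for every $x \in X$, an $s$-separated set has at
most $C_2\, J(D_xF) - 1$ points within distance $s$ of $F(B(x,2s))$.
\end{lemma}

\begin{proof}
Let $L$ be a Lipschitz constant of $F$. For small $s$, uniformly in $x$, the
chart $\exp_{F(x)}^{-1}$ is $2$-bi-Lipschitz on $B(F(x),(2L+1)s)$, and
$$
\big|\exp_{F(x)}^{-1}\big(F(\exp_x v)\big) - D_xF(v)\big| \leq s
\quad \text{whenever } |v| \leq 2s.
$$
So the chart sends the points in question to an $s/2$-separated subset of the
$3s$-neighborhood of the ellipsoid $D_xF(B(0,2s))$. This neighborhood lies in
a box with half-sides $5s\max\{1,\sigma_i\}$, where the $\sigma_i$ are the
singular values of $D_xF$. The lemma follows by comparing volumes.
\end{proof}

\begin{lemma}\label{upper}
Let $(X,T)$ be a TDS with $X$ a $d$-dimensional manifold and $T$ of class
$C^1$. For every $\theta > 0$,
$$
\limsup_{k \to \infty}\ \frac1k\, h\big(\cM_k(X),\theta k^{-1/d}\big)
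  \leq \chi_{\ac}(T).
$$
\end{lemma}

\begin{proof}
Fix $\delta > 0$ and a Lipschitz constant $L \geq 1$ of $T$. Write
$$
\chi := \chi_{\ac}(T), \qquad \eps := \theta k^{-1/d}, \qquad
A_n\nu := \frac1n \sum_{j=0}^{n-1} \wt{T}^j\nu.
$$

\smallskip
\noindent {\bf Claim.} {\it For every invariant $\mu \in \cM(X)$ there are an
open neighborhood $O$ of $\mu$ and $\ell,k_0 \in \N$ with the following
property. If $k \geq k_0$ and $\ell$ divides $n$, then
$\{\nu \in \cM_k(X) : A_n\nu \in O\}$ can be covered by at most
$D\,e^{nk(\chi+2\delta)}$ sets of $W_n$-diameter at most $\eps$, where $D$
does not depend on $n$.}

\smallskip
The claim implies the lemma. Indeed, finitely many of the sets $O$ cover the
compact set of invariant measures. Every limit point of a sequence
$(A_n\nu_n)$ is invariant. So, for all large $n$, the union of these finitely
many sets contains $A_n\nu$ for every $\nu \in \cM(X)$. Letting $n$ run
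through common multiples of the corresponding integers $\ell$, we get
$h(\cM_k(X),\eps) \leq k(\chi+2\delta)$ for all large $k$. We prove the claim
in three steps.

\smallskip
\noindent {\it Step 1: the neighborhood.}
Let $\mu = \mu_a + \mu_s$ be the Lebesgue decomposition with respect to $m$.
Since $T$ sends null sets to null sets, $T_*\mu_s$ is singular. As
$T_*\mu_s \leq \mu$, it follows that $T_*\mu_s \leq \mu_s$, and equality holds
because the masses agree. Thus $\mu_s$ and $\mu_a$ are both invariant. By the
definition of $\chi$, we can choose $\ell$ so that $F := T^\ell$ and
$\varphi(x) := \log J(D_xF) \geq 0$ satisfy
$$
\int \varphi\,d\mu_a + \log C_2 \leq \ell(\chi + \delta).
$$
Next, choose $\beta \in (0,1/2)$ so small that $\delta_1 + \delta_2 \leq \delta$,
where
$$
\delta_1 := 3\beta + \beta \max\varphi + 2\beta\log\frac1\beta, \qquad
\delta_2 := C_1\Big(\frac{2L^\ell}{\theta}\Big)^{d}
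            \Big(2\beta + \beta\log\frac1\beta\Big).
$$
There is a compact set $K$ with $m(K) = 0$ and $\mu_s(X \setminus K) < \beta$.
A small open neighborhood $U$ of $K$ then satisfies
$$
m(\ov{U}) < \beta, \qquad \mu_a(\ov{U}) < \beta, \qquad
\mu_s(X \setminus U) < \beta.
$$
The closed set $V := \ov{U} \cap F^{-1}(X \setminus U)$ has
$\mu(V) \leq \mu_a(\ov{U}) + \mu_s(X \setminus U) < 2\beta$, because $\mu_s$
is invariant. The function
$$
g := 2\beta + (\varphi + \log C_2)\,\one_{X \setminus U}
     + \Big(\log\frac1\beta\Big)\one_V
$$
is upper semicontinuous, and
$\int g\,d\mu \leq \ell(\chi+\delta) + \delta_1 - \beta$. Hence
$$
O := \Big\{\lambda \in \cM(X) :
     \int g\,d\lambda < \ell(\chi+\delta) + \delta_1\Big\}
$$
is an open neighborhood of $\mu$.

\smallskip
\noindent {\it Step 2: a weighted family of words.}
Put $s := \eps/(2L^\ell)$ and let $\Gamma$ be an $s$-net. Let $\Gamma_U$
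consist of the points of $\Gamma$ within distance $s$ of $U$. Take $k_0$ so
large that, for $k \geq k_0$, Lemma~\ref{ruelle} applies to $F$ and $s$, and
\eqref{volume} gives
\begin{equation}\label{nets}
|\Gamma| \leq C_1 s^{-d}, \qquad |\Gamma_U| \leq C_1 \beta s^{-d}.
\end{equation}
For $z,z' \in \Gamma$, write $z \to z'$ if $z'$ is within distance $s$ of
$F(B(z,s))$. Put $b(z) := 1 + |\{z' : z \to z'\}|$. By Lemma~\ref{ruelle},
\begin{equation}\label{branch}
\log b(z) \leq \varphi(x) + \log C_2 \quad \text{whenever } \rho(x,z) \leq s.
\end{equation}

Let $n = \ell n'$. We consider two kinds of weighted objects.
\begin{itemize}
\item A {\em mark} is a pair $(j,z)$ with $0 \leq j < n'$ and
$z \in \Gamma_U$. Its weight is $1-\beta$.
\item A {\em track} is a path $z_j \to z_{j+1} \to \cdots \to z_{j'}$ in
$\Gamma$, indexed by an interval $0 \leq j \leq j' < n'$. Its weight is
$\beta \prod_{i=j}^{j'} b(z_i)^{-1}$.
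\end{itemize}
A {\em word} is a finite multiset of marks and tracks, and its weight is the
product of the weights of its members.

Consider the random walk that, at each $z$, either stops or moves to one of
the successors of $z$, the $b(z)$ options being equally likely. The product
$\prod_i b(z_i)^{-1}$ is the probability that this walk, started at $z_j$,
follows the given path and then stops. So the tracks with a given initial
time and initial point have total weight at most $\beta$.

The sum $\Sigma$ of the weights of all words is the product of $(1-w)^{-1}$
over the weights $w$ of all marks and tracks. We have
$(1-w)^{-1} \leq e^{2w}$ for $w \leq 1/2$, and $s^{-d} = k(2L^\ell/\theta)^d$.
Therefore \eqref{nets} yields
\begin{equation}\label{total}
\log \Sigma \leq n'\Big(|\Gamma_U| \log\frac1\beta + 2\beta|\Gamma|\Big)
  \leq n'k\,\delta_2.
\end{equation}

\smallskip
\noindent {\it Step 3: coding.}
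Let $\nu = \frac1k\sum_i \delta_{x^i}$ satisfy $A_n\nu \in O$. By averaging,
there is a {\em phase} $p \in \{0,\ldots,\ell-1\}$ such that the points
$y^i_j := T^{p+j\ell}x^i$ satisfy
\begin{equation}\label{phase}
\sum_{i=1}^k \sum_{j=0}^{n'-1} g(y^i_j)
  \leq n'k\big(\ell(\chi+\delta) + \delta_1\big).
\end{equation}
Choose $z^i_j \in \Gamma$ within distance $s$ of $y^i_j$. We associate a word
with $\nu$ as follows. For each pair $(i,j)$ with $y^i_j \in U$, we include
the mark $(j,z^i_j)$. For each $i$ and each maximal interval of times $j$ on
which $y^i_j \notin U$, we include the track formed by the corresponding
points $z^i_j$.

At most $k$ of these tracks start at time $0$. If a track of the $i$th
particle starts at time $j \geq 1$, then $y^i_{j-1} \in V$. Using this fact,
the inequality $1-\beta \geq e^{-2\beta}$ and \eqref{branch}, we see that the
weight of the word is at least
$$
\beta^k \exp\Big(-\sum_{i,j} g(y^i_j)\Big).
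$$
By \eqref{total} and \eqref{phase}, the number of words that arise in this way
is at most
$$
\beta^{-k} \exp\Big(n'k\big(\ell(\chi+\delta) + \delta_1 + \delta_2\big)\Big)
  \leq \beta^{-k} e^{nk(\chi+2\delta)}.
$$

For each $j < n'$, the word determines the measure
$\frac1k\sum_i \delta_{z^i_j}$, which is within distance $s$ of
$\wt{T}^{p+j\ell}\nu$. So two measures with the same phase and the same word
are within distance $2s$ at the times $p+j\ell$. Hence they are within
distance $2sL^\ell = \eps$ at all times $p,\ldots,n-1$. To control the times
before $p$, we intersect with a fixed cover of $\cM_k(X)$ by sets of
$W_\ell$-diameter at most $\eps$. This proves the claim, with
$D := \ell\,\beta^{-k} N(\cM_k(X),\ell,\eps)$.
\end{proof}

The last lemma replaces an arbitrary measure by a random sample. The sampling
error need not be below the scale $\eps$, but it has small total variation,
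and this makes it cheap to describe.

\begin{lemma}\label{sampling}
Let $X$ be a $d$-dimensional manifold, and let $C_3$ be such that
$H_X(r) \leq C_3 r^{-d}$ for all $r > 0$. For every TDS $(X,T)$, every
$\eps > 0$ and all $q,k \in \N$ with $k \geq q^2 S_X(\eps)$,
$$
h(\cM(X),7\eps) \leq h(\cM_k(X),\eps) + \frac{4C_3}{q}\,\eps^{-d} + \log q.
$$
\end{lemma}

\begin{proof}
The constant $C_3$ exists by \eqref{volume} and Lemma~\ref{static}.
For $0 < t \leq 1$, let $D_t$ be the set of signed measures $\sigma$ with
$\sigma(X) = 0$ and $|\sigma| \leq 2t$. Each of them has the form
$t(\mu'-\mu'')$ with $\mu',\mu'' \in \cM(X)$. So $D_t$ has a cover by sets of
$\|\cdot\|$-diameter at most $2\eps$ whose cardinality is at most
$$
\exp\big(2H_X(\eps/t)\big) \leq \exp\big(2C_3\, t\,\eps^{-d}\big).
$$
Fix such a cover for each $t \in \{1/q,2/q,\ldots,1\}$.

Let $\Gamma$ be an $\eps$-net, and let $p : X \to \Gamma$ be a Borel map that
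moves points by at most $\eps$. Fix $n \in \N$ and $\mu \in \cM(X)$. Let $\nu$
be the empirical measure of $k$ independent points with law $\mu$, and put
$\sigma_j := p_*\wt{T}^j\mu - p_*\wt{T}^j\nu$. The random variable
$\sigma_j(\{z\})$ has mean zero and variance at most
$(p_*\wt{T}^j\mu)(\{z\})/k$. By the Cauchy--Schwarz inequality,
$$
\mathbb{E}\,|\sigma_j| \leq \sqrt{|\Gamma|/k} \leq 1/q.
$$
We may therefore fix $\nu \in \cM_k(X)$ with $\sum_{j<n} |\sigma_j| \leq n/q$.
Let $t_j$ be the least element of $\{1/q,\ldots,1\}$ with
$\sigma_j \in D_{t_j}$. Then
$$
\sum_{j<n} t_j \leq \frac{2n}{q}
\qquad \text{and} \qquad
\|\wt{T}^j\mu - \wt{T}^j\nu - \sigma_j\| \leq 2\eps \quad (0 \leq j < n).
$$

Record a set containing $\nu$ from a minimal cover of $\cM_k(X)$ by sets of
$W_n$-diameter at most $\eps$. Record also the numbers $t_j$ and, for each
$j$, a set containing $\sigma_j$ from the cover of $D_{t_j}$. Two measures
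$\mu$ with the same record are at $W_n$-distance at most
$\eps + 2\eps + 4\eps$. The number of records is at most
$$
N(\cM_k(X),n,\eps)\; q^n \exp\big(4C_3\, \eps^{-d}\, n/q\big),
$$
and the lemma follows.
\end{proof}

We can now prove our results, beginning with the bounds for the exponent.
Let $\dim \mu$ denote the $\mu$-essential infimum of the lower local dimension
$\liminf_{r \to 0} \log\mu(B(x,r))/\log r$, and let $\ov{\dim}_B$ denote upper
box dimension.

\begin{theorem}\label{exponent}
Let $(X,T)$ be a TDS of positive topological entropy, with $X$ doubling and
$T$ Lipschitz. Let $E$ be the closure of the union of the supports of the
ergodic measures of positive entropy. For every invariant probability measure
$\mu$ with $h_\mu(T) > 0$,
$$
\dim\mu \leq \liminf_{\eps \to 0} \frac{\log h(\cM(X),\eps)}{\log(1/\eps)}
\leq \limsup_{\eps \to 0} \frac{\log h(\cM(X),\eps)}{\log(1/\eps)}
\leq \ov{\dim}_B E.
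$$
\end{theorem}

\begin{proof}
If $0 < t < \dim\mu$, then $\Theta = 0$ almost everywhere in
Lemma~\ref{lower}, and the first inequality follows. If $\dim\mu = 0$, it
holds because $h(\cM(X),\eps)$ increases to a positive limit. For the last
inequality, by Lemma~\ref{static} applied to $E$, it suffices to show that
\begin{equation}\label{support}
h(\cM(X),4\eps) \leq H_E(\eps).
\end{equation}

The set $E$ is closed and nonempty, and $T(E) \subset E$. Let $\pi : X \to Y$
be the factor map that collapses $E$ to a point. An ergodic measure on $Y$ is
either the unit mass at that point, or is isomorphic to an ergodic measure on
$X$ that vanishes on $E$. In both cases its entropy is zero. By the
variational principle and Theorem~A, the induced map on $\cM(Y)$ has zero
topological entropy.

Fix $x_0 \in E$ and a continuous function $u : X \to [0,1]$ that equals $1$ on
$E$ and vanishes outside the $\eps$-neighborhood of $E$. Let $p : X \to E$ be
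a Borel nearest point map. For $\lambda \in \cM(X)$, put
$c(\lambda) := \int (1-u)\,d\lambda$ and
$$
\Phi(\lambda) := p_*(u\lambda) + c(\lambda)\delta_{x_0} \in \cM(E), \qquad
\Psi(\lambda) := (1-u)\lambda - c(\lambda)\delta_{x_0}.
$$
Then $\|\lambda - \Phi(\lambda) - \Psi(\lambda)\| \leq \eps$. Since $1-u$
vanishes on $E$, the signed measure $\Psi(\lambda)$ is a continuous function
of $\pi_*\lambda$. Hence $\cM(X)$ can be covered by $e^{o(n)}$ sets on each of
which all the maps $\Psi \circ \wt{T}^j$, $0 \leq j < n$, vary by at most
$\eps$. Specifying in addition each $\Phi(\wt{T}^j\lambda)$ up to a set of
diameter $\eps$ multiplies the number of sets by at most $e^{nH_E(\eps)}$.
The resulting sets have $W_n$-diameter at most $4\eps$, which proves
\eqref{support}.
\end{proof}

\begin{theorem}\label{variational}
If $T$ is a $C^{1+\alpha}$ diffeomorphism of a $d$-dimensional manifold $X$,
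then
$$
\lim_{\theta \to 0}\, \liminf_{k \to \infty}\,
  \frac{h(\cM_k(X),\theta k^{-1/d})}{k}
= \lim_{\theta \to 0}\, \limsup_{k \to \infty}\,
  \frac{h(\cM_k(X),\theta k^{-1/d})}{k}
= h_{\ac}(T).
$$
For a surjective $C^1$ map $T$, both limits lie between $h_{\ac}(T)$ and
$\chi_{\ac}(T)$.
\end{theorem}

\begin{proof}
By the Lebesgue differentiation theorem, every invariant probability measure
$\mu \ll m$ satisfies the hypothesis of Lemma~\ref{lower} with $t = d$.
So both limits are at least $h_{\ac}(T)$. By Lemma~\ref{upper}, both are at
most $\chi_{\ac}(T)$. For a $C^{1+\alpha}$ diffeomorphism these two bounds
coincide, by Theorem~B.
\end{proof}

\begin{theorem}\label{dichotomy}
For every $C^{1+\alpha}$ diffeomorphism $T$ of a $d$-dimensional manifold $X$,
the following assertions are equivalent:
\begin{itemize}
\item [\rm (i)] $T$ has an absolutely continuous invariant probability measure
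of positive entropy;
\item [\rm (ii)] there is $c > 0$ such that
$c\,\eps^{-d} \leq h(\cM(X),\eps) \leq c^{-1}\eps^{-d}$ for all small $\eps$;
\item [\rm (iii)] $\limsup_{\eps \to 0} \eps^d\, h(\cM(X),\eps) > 0$.
\end{itemize}
The implication {\rm (i)} $\Rightarrow$ {\rm (ii)} holds for every surjective
Lipschitz map of $X$.
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii): The lower bound is Lemma~\ref{lower} with $t = d$.
The upper bound is $h(\cM(X),\eps) \leq H_X(\eps) \leq C_3\eps^{-d}$.
Neither requires more of $T$ than the Lipschitz condition.

\smallskip
\noindent
(ii) $\Rightarrow$ (iii) is clear.

\smallskip
\noindent
(iii) $\Rightarrow$ (i): Fix $q \in \N$ and, for small $\eps$, put
$k := \lceil q^2 C_1 \eps^{-d} \rceil$. Then $k \geq q^2 S_X(\eps)$ by
\eqref{volume}. Also $\eps \geq k^{-1/d}$, so that
$h(\cM_k(X),\eps) \leq h(\cM_k(X),k^{-1/d})$. Lemma~\ref{sampling},
Lemma~\ref{upper} with $\theta = 1$, and Theorem~B give
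$$
\limsup_{\eps \to 0}\, \eps^d\, h(\cM(X),7\eps)
  \leq C_1 q^2\, h_{\ac}(T) + \frac{4C_3}{q}.
$$
If (i) fails, then $h_{\ac}(T) = 0$. Letting $q \to \infty$, we conclude that
(iii) fails.
\end{proof}

The following example shows that the exponent alone cannot separate the two
cases of Theorem~\ref{dichotomy}. The packing argument in it follows Berger
and Bochi \cite{BB}.

\begin{example}\label{anosov}
Let $T$ be a topologically mixing $C^2$ Anosov diffeomorphism. It has an
absolutely continuous invariant probability measure if and only if
$|\det D_xT^n| = 1$ whenever $T^nx = x$ \cite[Theorem~4.14]{B}. Such a measure
has positive entropy, by Theorem~B. Thus $h(\cM(X),\eps) \asymp \eps^{-d}$
under this condition on periodic orbits, and $h(\cM(X),\eps) = o(\eps^{-d})$
otherwise. In both cases, there is $c > 0$ such that
$$
h(\cM(X),\eps) \geq \frac{c\,\eps^{-d}}{\log(1/\eps)}
\quad \text{for all small } \eps.
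$$

To see this, recall that $(X,T)$ is a H\"older factor of a mixing subshift of
finite type \cite{B}. So there is $\ell = O(\log(1/\eps))$ such that, for any
points $y_0,\ldots,y_{n-1}$, some $x$ satisfies
$\rho(T^{j\ell}x,y_j) \leq \eps$ for all $j < n$. Applying this to each
particle, we obtain the same property for $\wt{T}$ on $\cM_k(X)$.

Take a $12\eps$-separated set with $2k$ points, where $k \asymp \eps^{-d}$.
A greedy selection gives $e^{c'k}$ subsets of size $k$ such that
$|A \setminus A'| \geq k/4$ for any two of them, with an absolute constant
$c' > 0$. The uniform measures on these subsets are at mutual distances
greater than $3\eps$. Every sequence of $n$ such measures is followed within
distance $\eps$, at the times $0,\ell,\ldots,(n-1)\ell$, by an orbit of
$\wt{T}$. Hence $N(\cM(X),n\ell,\eps) \geq e^{c'kn}$, and
$h(\cM(X),\eps) \geq c'k/\ell$.
\end{example}

\end{document}
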